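\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage[cmtip,all]{xy}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}

\newcommand{\sA}{{\mathcal A}}
\newcommand{\sB}{{\mathcal B}}
\newcommand{\sC}{{\mathcal C}}
\newcommand{\sD}{{\mathcal D}}
\newcommand{\sE}{{\mathcal E}}
\newcommand{\sH}{{\mathcal H}}
\newcommand{\sJ}{{\mathcal J}}
\newcommand{\sK}{{\mathcal K}}
\newcommand{\sL}{{\mathcal L}}
\newcommand{\sM}{{\mathcal M}}
\newcommand{\sN}{{\mathcal N}}
\newcommand{\sO}{{\mathcal O}}
\newcommand{\sP}{{\mathcal P}}
\newcommand{\sQ}{{\mathcal Q}}
\newcommand{\sT}{{\mathcal T}}
\newcommand{\sU}{{\mathcal U}}
\newcommand{\sW}{{\mathcal W}}
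\newcommand{\fa}{{\mathfrak a}}
\newcommand{\fe}{{\mathfrak e}}
\newcommand{\fg}{{\mathfrak g}}
\newcommand{\fii}{{\mathfrak i}}
\newcommand{\fk}{{\mathfrak k}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\fn}{{\mathfrak n}}
\newcommand{\fp}{{\mathfrak p}}
\newcommand{\fs}{{\mathfrak s}}
\newcommand{\fz}{{\mathfrak z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\bK}{{\mathbf K}}
\newcommand{\op}{{\mathrm{op}}}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\GK}{GKdim}

\begin{document}

\title[Negative $K$-theory of almost commutative algebras]{Vanishing theorems for the negative $K$-theory of almost commutative algebras}
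\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Algebraic $K$-theory, Negative $K$-theory, Enveloping algebras}
\subjclass[2020]{Primary 19D35; Secondary 16S30, 17B35}

\begin{abstract}
Let $A$ be a quotient of the enveloping algebra of a finite-dimensional Lie algebra over a field of characteristic zero, and let $d$ be its Gelfand--Kirillov dimension. We prove that $A$ is $K_{-d}$-regular and that $K_i(A)\otimes\Q=0$ for $i<-d$. If the Lie algebra is solvable and the field is algebraically closed, then $K_i(A)=0$ for $i<-d$. For abelian Lie algebras, these are the assertions of Weibel's conjecture. The results hold more generally for sheaves of algebras generated by the functions and by a Lie algebra on a singular variety with a group action.
\end{abstract}

\setcounter{tocdepth}{2}
\maketitle
\tableofcontents

\section{Introduction}\label{sec:Intro}

The negative $K$-groups of a regular Noetherian ring are zero, so that these groups are invariants of singularities. Weibel \cite{Weibel-1} asked whether a commutative Noetherian ring $A$ of dimension $d$ has $K_i(A)=0$ for $i<-d$, and whether it is $K_{-d}$-regular, that is, whether $K_{-d}(A)=K_{-d}(A[t_1,\dots,t_r])$ for all $r$. Corti\~nas, Haesemeyer, Schlichting and Weibel proved both assertions for varieties in characteristic zero \cite{CHSW}, and Kerz, Strunk and Tamme proved them in general \cite{KST}.

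The question makes sense well beyond commutative rings. Building on an argument of Kerz and Strunk \cite{KS}, Hoyois and Krishna \cite{HK} proved the vanishing for tame stacks, in homotopy $K$-theory and in $K$-theory with coefficients. Bachmann, Khan, Ravi and Sosnilo \cite{BKRS} removed the coefficients, and Stapleton \cite{Stapleton} treated Azumaya algebras. In each of these results there is a commutative space that can be blown up, and the category under study is regular over every point of that space.

This paper deals with a classical family of Noetherian rings for which no such space exists. An algebra is {\sl almost commutative} if it is generated by a finite-dimensional subspace whose associated graded algebra is commutative. Equivalently, it is a quotient of the enveloping algebra $U(\fg)$ of a finite-dimensional Lie algebra \cite[8.4.3]{MR}. The family contains all finitely generated commutative algebras. It also contains simple rings of infinite global dimension, such as the quotient of $U(\mathfrak{sl}_2)$ at the singular central character \cite{JS}, and these have no ideal to blow up. The $K$-theory of the minimal primitive quotients of $U(\fg)$, for semisimple $\fg$, was studied by Hodges \cite{Hodges}, Polo \cite{Polo}, and Holland and Polo \cite{HP}. We know of no published bound on the negative $K$-groups of a general almost commutative algebra.

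\subsection{Vanishing of negative $K$-theory}

The role of the Krull dimension is played by the Gelfand--Kirillov dimension, which for an almost commutative algebra is the dimension of the associated graded algebra.

\begin{thm}[See Corollary~\ref{cor:Main}]\label{thm:Main-1}
Let $\fg$ be a finite-dimensional Lie algebra over a field $k$ of characteristic zero, and let $A$ be a quotient of $U(\fg)$ of Gelfand--Kirillov dimension $d$.
\begin{enumerate}
\item $K_i(A)\to K_i(A[t_1,\dots,t_r])$ is an isomorphism for $i\le -d$ and all $r$.
\item $K_i(A)\otimes\Q=0$ for $i<-d$.
\item If $\fg$ is solvable and $k$ is algebraically closed, then $K_i(A)=0$ for $i<-d$.
\end{enumerate}
\end{thm}

The bound $-d$ for vanishing is attained already by commutative algebras. Thus the regularity half of Weibel's conjecture holds for all almost commutative algebras in characteristic zero, and the vanishing half holds up to torsion. We have not been able to exclude torsion when $\fg$ is not solvable.

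The proof requires a more general statement (Theorem~\ref{thm:Vanishing}), in which a group $G$ acts on a singular quasi-projective scheme $X$ and $A$ is replaced by a quotient of the sheaf $\sO_X\#U(\fg)$. Modules over $\sO_X\#U(\fg)$ are the infinitesimal counterpart of sheaves on the stack $[X/G]$. No condition is imposed on the stabilizers.

\subsection{Descent along projective morphisms}

For such a sheaf $\sA$ on an integral scheme $X$, let $K^c_i(\sA)$ be the pro-group formed by the relative groups $K_i(\sA,\sJ\sA)$, where $\sJ$ runs through the nonzero invariant ideals of $\sO_X$. The following result takes the place of cdh-descent in \cite{HK}.

\begin{thm}[See Theorem~\ref{thm:descent}]\label{thm:Main-2}
Let $\pi\colon Y\to X$ be a projective surjective morphism of integral $G$-schemes. Let $\sU$ and $\sD$ be torsion-free quotients of $\sO_X\#U(\fg)$ and $\sO_Y\#U(\fg)$ such that $\sU\simeq R\pi_*\sD$ at the generic point of $X$. If $\pi$ is birational, or if $\sU$ has finite global dimension at the generic point, then $K^c_i(\sU)\to K^c_i(\sD)$ is a monomorphism for $i<-\nu(Y)$.
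\end{thm}

Here $\nu(Y)$ is the codimension of a general orbit of a certain unipotent subgroup of $G$. It can be much smaller than $\dim Y$. This allows us to take for $Y$ the bundle of flag varieties of the stabilizers, without paying for the dimension of the fibers.

Theorem~\ref{thm:Main-1} is deduced as follows. We enlarge the commutative base $X$ as far as possible, as in the work of Dixmier and Duflo on primitive ideals \cite{Dixmier,Duflo}. The generic fiber of $\sA$ is then assembled from differential operators, a Weyl algebra, and a quotient $B$ of the enveloping algebra of a semisimple Lie algebra. The last factor may be singular, and it may degenerate arbitrarily along the boundary. When $B$ is a regular minimal primitive quotient, Theorem~\ref{thm:Main-2} and Beilinson--Bernstein localization reduce the problem to a regular sheaf of algebras. A general $B$ is reached by means of projective functors (Theorem~\ref{thm:cells}). Denominators enter in this last step and in the passage to a finite cover of $X$.

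\section{Preliminaries on sheaves of almost commutative algebras}\label{sec:prelim}

Until Corollary~\ref{cor:Main}, $k$ is algebraically closed of characteristic zero and $\fg$ is a finite-dimensional Lie algebra over $k$. We fix a connected linear algebraic group $G$ acting on $\fg$, and an equivariant homomorphism $\fg\to\Lie G$ through which $\fg$ acts on itself by the adjoint action. We assume that its image lies in the Lie algebra of no proper closed subgroup. The algebraic hull of $\ad\fg$ in $\operatorname{Aut}(\fg)$ is such a group. One may also start from any $G$ and take $\fg=\Lie G$.

Every $\fg$-stable subspace of a rational $G$-module is $G$-stable. The image of $[\fg,\fg]$ is $[\Lie G,\Lie G]$ by \cite[\S7]{Borel}. Hence every semisimple subalgebra of $\Lie G$ lifts to $\fg$, and $G$ is solvable if $\fg$ is.

\subsection{$G$-schemes}

A {\sl $G$-scheme} is a quasi-projective $k$-scheme with an action of $G$ that admits a linearized ample line bundle. It has a closed equivariant embedding into an invariant open subset of a projective space, and its $\fg$-stable coherent ideals are invariant. Integral $G$-schemes have equivariant projective resolutions of singularities \cite[Chapter~3]{Kollar}.

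Fix a maximal connected semisimple subgroup $S\subset G$ and a maximal unipotent subgroup $N\subset S$. For an irreducible $S$-stable closed subset $Z$ of a $G$-scheme, set
\[
\nu(Z)=\operatorname{tr.deg}_k k(Z)^N .
\]
This is the least codimension of an $N$-orbit in $Z$. If $Z$ is reducible, we take the maximum over its components. For a scheme-theoretic point $y$, let $n(y)$ be the dimension of the $S$-orbit of a geometric point above $y$. The next lemma belongs to the theory of complexity of group actions \cite{Vinberg}.

\begin{lem}\label{lem:nu}
Let $Z$ be an irreducible $S$-stable closed subset of a $G$-scheme.
\begin{enumerate}
\item If $Z'\subsetneq Z$ is closed and $S$-stable, then $\nu(Z')<\nu(Z)$.
\item For every $y\in Z$, we have $\dim\overline{\{y\}}\le n(y)+\nu(Z)$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) We may take $Z'$ irreducible. Let $R\to R'$ be the surjection between the homogeneous coordinate rings of the closures of $Z$ and $Z'$ in an equivariant projective embedding. By complete reducibility, $R^N\to R'^N$ is surjective with nonzero kernel. As $N$ is unipotent, these are domains of transcendence degree $\nu(Z)+1$ and $\nu(Z')+1$.

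(2) Let $Z'$ be the closure of $S\cdot\overline{\{y\}}$. A general $S$-orbit in $Z'$ has dimension $n(y)$, so $\dim Z'\le n(y)+\nu(Z')$.
\end{proof}

\subsection{Models}

For a $G$-scheme $X$, let $\sB_X=\sO_X\#U(\fg)$. It is filtered with associated graded $\sO_X\otimes\Sym\fg$, so it is locally Noetherian.

\begin{defn}
A {\sl model} on $X$ is a quotient $\sA$ of $\sB_X$ by a $G$-stable quasi-coherent two-sided ideal. We write $\delta(\sA)$ for the supremum of $\GK\sA(V)$ over the affine open subsets $V\subset X$.
\end{defn}

If $\sJ\subset\sO_X$ is an invariant ideal, then $\sJ\sA=\sA\sJ$. If $X$ is integral with function field $F$, we write $\sA_F$ for the generic stalk, and we call $\sA$ {\sl torsion-free} if it embeds in $\sA_F$. A torsion-free model is the image of $\sB_X$ in $\sA_F$. It therefore determines a torsion-free model on every equivariant modification of $X$.

\begin{lem}\label{lem:models}
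Let $\sA$ be a model on $X$.
\begin{enumerate}
\item We have $\dim\supp\sA\le\delta(\sA)$.
\item If $X$ is integral and $\sA$ is torsion-free, then $\GK\sA_F=\delta(\sA)$, and $\delta(\sA/\sJ\sA)\le\delta(\sA)-1$ for every nonzero invariant ideal $\sJ$.
\item Let $\sC\subset\sA$ be a $G$-stable commutative $\sO_X$-subalgebra of finite type. Then $\sA$ is the direct image of a model $\sA_1$ on $\Spec\sC$, and $\delta(\sA_1)\le\delta(\sA)$. The quotients of $\sA$ and of $\sA_1$ correspond to each other.
\end{enumerate}
\end{lem}

\begin{proof}
Part (1) is clear. A quotient by an ideal containing a regular element lowers $\GK$ by at least one \cite[Proposition~3.15]{KL}. Inverting commuting, regular, locally ad-nilpotent elements does not change it \cite[Theorem~4.9]{KL}. This gives (2). It also gives (3), since $\sA$ is a quotient of $\sC\#U(\fg)$.
\end{proof}

\subsection{The generic fiber}\label{sec:generic}

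Let $X$ be integral with function field $F$, and let $\fii$ be the kernel of $F\otimes\fg\to\operatorname{Der}_k(F)$. It is a Lie algebra over $F$. Choose a basis $\xi_1,\dots,\xi_n$ of $F\otimes\fg$ modulo $\fii$ and elements $x_j\in F$ such that $\xi_i(x_j)=\delta_{ij}$.

Let $B$ be an $F$-algebra on which $\fg$ acts by derivations extending its action on $F$. Let $\mu\colon\fii\to B$ be an equivariant $F$-linear map such that each $\xi\in\fii$ acts as $[\mu(\xi),-]$. Set
\[
B^\sharp=(B\#U(\fg))/(\xi-\mu(\xi):\xi\in\fii).
\]
The elements $\xi-\mu(\xi)$ commute with $B$ and span a copy of $\fii$ normalized by $\fg$. So the Poincar\'e--Birkhoff--Witt theorem \cite{Rinehart} gives
\begin{equation}\label{eqn:PBW}
B^\sharp=\bigoplus_{\alpha\in\mathbb N^n}\xi^\alpha B .
\end{equation}
The same construction applies to bimodules with a compatible action of $\fg$ in which $\fii$ acts by commutators. It is exact and preserves tensor products.

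Taking commutators with the $x_j$ shows that every ideal of $B^\sharp$ is generated by its intersection with $B$. In particular, let $\sA$ be a model and let $\sA_0\subset\sA_F$ be the $F$-subalgebra generated by the image of $\fii$. Then $\sA_0$ is the centralizer of $F$, and $\sA_F=\sA_0^\sharp$.

\section{$K$-theory of differential rings}\label{sec:K}

We write $K$ for non-connective $K$-theory. To treat vanishing and regularity together, we fix $r\ge0$ and set
\[
\bK(R)=K(R[t_1,\dots,t_r]).
\]

Let $M$ be a $G$-scheme. A $k$-central $\sO_M$-bimodule is {\sl differential} if it is quasi-coherent as a left module and $\ad f$ acts locally nilpotently on it for every local function $f$. Such bimodules are the quasi-coherent sheaves on $M\times M$ supported on the diagonal. A {\sl differential ring} on $M$ is a sheaf $R$ of connective dg algebras, with a homomorphism $\sB_M\to R$, whose terms are differential bimodules. We write $\supp R$ for the support of $\pi_0R$. It is closed and invariant.

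Let $\bK(M;R)$ be the Zariski hypercohomology of $V\mapsto\bK(R(V))$. For an ideal $I$, let $\bK(M;R,I)$ be the fiber of $\bK(M;R)\to\bK(M;R/I)$.

If $R$ is a model, its derived categories of quasi-coherent modules, with or without supports, are generated by modules induced from perfect complexes on $M$. The Thomason--Neeman localization theorem \cite{TT,Neeman} then shows that $\bK(M;R)$ is the $K$-theory of perfect $R[t_1,\dots,t_r]$-modules. In particular, it equals $\bK(R(M))$ when $M$ is affine, and it is not altered by the change of base in Lemma~\ref{lem:models}~(3).

\subsection{Nil-invariance and excision}

The failure of nil-invariance is measured by cyclic homology. The next lemma says that cyclic homology gains one degree of connectivity for each direction in which the group moves a point.

\begin{lem}\label{lem:Weyl}
Let $R\to R'$ be a map of connective $\Q$-algebras under $P=\Q[x_1,\dots,x_n]$ that is surjective on $\pi_0$. Suppose that each $\ad x_j$ is locally nilpotent on $\pi_*R$ and $\pi_*R'$, and that there are $\xi_i\in\pi_0R$ with $[\xi_i,x_j]=\delta_{ij}$. Then the fiber of $HC(R)\to HC(R')$ is $n$-connective.
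\end{lem}

\begin{proof}
It is enough to treat Hochschild homology. Let $L_q$ be the fiber of $R^{\otimes_P(q+1)}\to R'^{\otimes_P(q+1)}$, with derived tensor products. It is connective. By the bar resolution relative to $P$, the fiber of $HH(R)\to HH(R')$ is the realization of $[q]\mapsto HH(P;L_q)$.

Let $L$ be a homotopy group of $L_q$. It is a $\pi_0R$-bimodule on which the operators $\ad x_j$ are locally nilpotent, because $P$-bimodules supported on the diagonal are closed under tensor products. Now $HH(P;L)$ is the Koszul complex of these operators, placed in degrees $0,\dots,n$. Left multiplication by $\xi_i$ satisfies $[\xi_i,\ad x_j]=\delta_{ij}$. Hence $\ad x_1$ is surjective, and its kernel is stable under $\xi_j$ and $\ad x_j$ for $j\ge2$. By induction, $HH(P;L)$ is concentrated in degree $n$.
\end{proof}

\begin{prop}\label{prop:nil}
Let $R$ be a differential ring on $M$.
\begin{enumerate}
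\item Let $R\to R'$ be a map of differential rings that is surjective on $\pi_0$ with nilpotent kernel. Then the fiber of $\bK(M;R)\to\bK(M;R')$ is $(1-\nu(\supp R))$-connective.
\item Let $R$ be discrete and let $I,J$ be quasi-coherent ideals with $I\cap J=0$. Then the total fiber of $\bK(M;-)$ on the square formed by $R$, $R/I$, $R/J$ and $R/(I+J)$ is $(-\nu(\supp R/(I+J)))$-connective.
\end{enumerate}
\end{prop}

\begin{proof}
Let $y\in M$ and $n=n(y)$. Since $\Lie S$ lifts to $\fg$, there are $x_1,\dots,x_n\in\sO_y$ and $\xi_1,\dots,\xi_n\in\sO_y\otimes\fg$ with $\xi_i(x_j)=\delta_{ij}$. For $\Q$-algebras, the relative $K$-theory in (1) and the birelative $K$-theory in (2) are the suspensions of the corresponding cyclic homology spectra. These are the theorems of Goodwillie and Corti\~nas \cite{Goodwillie,Cortinas}; see also \cite[\S3]{LT}.

By Lemma~\ref{lem:Weyl}, the stalk at $y$ of the sheaf in question is $(n+1)$-connective in (1) and $n$-connective in (2). It vanishes outside the support $T$ that appears in the statement, and $n\ge\dim\overline{\{y\}}-\nu(T)$ for $y\in T$ by Lemma~\ref{lem:nu}. An abelian sheaf whose stalks vanish at all points of dimension $>s$ has no cohomology in degrees $>s$ \cite[Proposition~3]{KS}. The descent spectral sequence gives the result.
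\end{proof}

The proof of (1) uses only that the homotopy sheaves of $R$ and $R'$ are differential.

\subsection{$K$-theory relative to the boundary}

Let $X$ be an integral $G$-scheme with generic point $\eta$ and function field $F$. Fix a closed equivariant embedding of $X$ in a smooth $G$-scheme $\wt X$. A {\sl ring over $X$} is a differential ring on a $G$-scheme $M\to\wt X$ whose support lies over $X$.

\begin{defn}
For a ring $R$ over $X$, we define the pro-abelian group
\[
\bK^c_i(R)=\{\pi_i\bK(M;R,R\sJ R)\}_{\sJ},
\]
where $\sJ$ runs through the invariant ideals of $\sO_{\wt X}$ that do not vanish at $\eta$.
\end{defn}

If $R$ is discrete and vanishes over $\eta$, then one of these ideals acts as zero, so $\bK^c_i(R)=0$.

\begin{lem}\label{lem:Kc}
Let $R$ be a ring over $X$.
\begin{enumerate}
\item If $R\to R'$ is as in Proposition~\ref{prop:nil}~(1), then $\bK^c_i(R)\cong\bK^c_i(R')$ for $i<-\nu(\supp R)$.
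\item Let $R$ be discrete and let $e$ be an idempotent commuting with $\sB_M$, such that $eR$ is locally finitely generated over $eRe$. For $i<-\nu(\supp R/ReR)$, there is an exact sequence
\[
\bK^c_i(eRe)\to\bK^c_i(R)\to\bK^c_i(R/ReR)\to\bK^c_{i-1}(eRe).
\]
If $R/ReR$ vanishes over $\eta$, its first map is an isomorphism.
\end{enumerate}
\end{lem}

\begin{proof}
For (1), apply Proposition~\ref{prop:nil}~(1) to $R$ and to $R/R\sJ R$.

For (2), let $Q(R)$ be the derived quotient of $R$ by $e$. It is a connective algebra with $\pi_0Q(R)=R/ReR$, and its underlying bimodule is the cofiber of $Re\otimes^L_{eRe}eR\to R$. The bar resolution relative to a polynomial ring shows that functions act locally ad-nilpotently on its homotopy sheaves. Localization gives a fiber sequence $\bK(eRe)\to\bK(R)\to\bK(Q(R))$. With $I=R\sJ R$, we obtain a fiber sequence
\[
\bK(M;eRe,eIe)\to\bK(M;R,I)\to\operatorname{fib}\bigl(\bK(M;Q(R))\to\bK(M;Q(R/I))\bigr).
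\]
Put $\nu=\nu(\supp R/ReR)$. By Proposition~\ref{prop:nil}~(1), replacing $Q$ by $\pi_0Q$ does not change the homotopy groups of the third term below degree $-\nu$. If $R/ReR$ vanishes over $\eta$ and $\sJ$ is small, then $Q(R)\to Q(R/I)$ is an isomorphism on $\pi_0$, so the third term is $(1-\nu)$-connective.

It remains to compare the ideals $eIe$ with the ideals $eRe\,\sJ\, eRe\subset eIe$. Since $eR$ is differential and finitely generated, we have $eR\,\sJ^m\subset eRe\,\sJ\, eR$ for large $m$. So $eR\sJ^mRe\subset eRe\,\sJ\, eRe$, and the two systems are cofinal in each other.
\end{proof}

\subsection{Correspondences}

In this subsection all rings are sheaves on $\wt X$ supported on $X$, and $i<-\nu(X)$. We show that a bimodule acts on $\bK^c_i$ as soon as it is projective at the generic point.

\begin{defn}
Let $E$ and $\sW$ be rings over $X$, with $\sW$ discrete and locally Noetherian. A {\sl correspondence} from $E$ to $\sW$ is a bounded dg $(\sW,E)$-bimodule $\sP$ whose terms are differential, locally finitely generated over $\sW$, and projective over $\sW$ at $\eta$.
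\end{defn}

Given $\sP$, set
\begin{equation}\label{eqn:R}
\sN=\sW\oplus\bigoplus_j\sP_j,\qquad R=\End_{\sW}(\sN)^\op .
\end{equation}
The right action of $\sB_{\wt X}$ on $\sN$ makes $R$ a differential ring. Let $e$ be the projection onto $\sW$. Then $eRe=\sW$ and $eR=\sN$, and $R/ReR$ is supported where $\sN$ is not projective. So $\bK^c_i(\sW)\cong\bK^c_i(R)$ by Lemma~\ref{lem:Kc}.

The complex $\Hom_\sW(\sN,\sP)$ is an $(R,E)$-bimodule which is perfect over $R$. Its reduction modulo $R\sJ R$ is killed by $E\sJ E$. It therefore induces a map
\[
[\sP]\colon\bK^c_i(E)\to\bK^c_i(R)\cong\bK^c_i(\sW),
\]
which does not change if further summands are added to $\sN$. A homomorphism $E\to\sW$ makes $\sW$ a correspondence, and this correspondence induces the usual map.

\begin{prop}\label{prop:corr}
Let $\sP$ and $\sP'$ be correspondences from $E$ to $\sW$.
\begin{enumerate}
\item We have $[\sP[1]]=-[\sP]$, and $[\sP']=[\sP]+[\operatorname{cone}(f)]$ for every map $f\colon\sP\to\sP'$.
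\item If $\sP$ is acyclic at $\eta$, then $[\sP]=0$. Hence $[\sP]=[\sP']$ if there is a map $\sP\to\sP'$ that is a quasi-isomorphism at $\eta$.
\item If $\sQ$ is a correspondence from $\sW$ to $\sW'$ concentrated in degree zero, then $[\sQ\otimes_\sW\sP]=[\sQ]\circ[\sP]$.
\end{enumerate}
\end{prop}

\begin{proof}
Part (1) is the additivity theorem. In (2), the map $[\sP]$ factors through $\bK^c_i(E')$, where $E'=\tau_{\ge0}\End_\sW(\sP)^\op$. The complex $\sP$ is contractible at $\eta$, so $\pi_0E'$ vanishes there. By Lemma~\ref{lem:Kc}~(1), $\bK^c_i(E')=\bK^c_i(\pi_0E')=0$. For (3), the functor $\sQ\otimes_\sW-$ gives a homomorphism $R\to\End_{\sW'}(\sW'\oplus\sQ\otimes_\sW\sN)^\op$. It carries the complex defining $[\sP]$ to the one defining $[\sQ\otimes_\sW\sP]$, and its restriction to $eRe$ defines $[\sQ]$.
\end{proof}

Since $\sB_M^\op\cong\sB_M$, the same statements hold with left and right exchanged.

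\section{Descent theorems}\label{sec:descent}

\subsection{Projective morphisms}

For a projective morphism $\pi$, the functor $R\pi_*$ is not local on the source and need not preserve perfect complexes. We shall factor it, using the induced $D$-modules of Saito \cite{Saito}, into a functor that is local and a functor that preserves perfect complexes.

\begin{thm}[\bf Descent]\label{thm:descent}
Let $\pi\colon Y\to X$ be a projective surjective morphism of integral $G$-schemes, and let $\sU$ and $\sD$ be torsion-free models on $X$ and $Y$. Suppose that $\sB_X\to\pi_*\sD$ factors through $\sU$ and induces an equivalence $\sU_F\simeq R\Gamma(Y_F,\sD)$. Suppose also that $\pi$ is birational or that $\sU_F$ has finite global dimension. Then, viewing $\sD$ as a ring over $X$, the map
\[
\pi^*\colon\bK^c_i(\sU)\to\bK^c_i(\sD)
\]
is a monomorphism for $i<-\nu(Y)$.
\end{thm}

\begin{proof}
Note that $\nu(X)\le\nu(Y)$. Choose an equivariant closed embedding of $Y$ in $M=\P\times\wt X$, where $\P$ is the projective space of a $G$-module, and let $p\colon M\to\wt X$ be the projection. Let $D_\P$ be the sheaf of differential operators on $\P$, and set
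\[
\sW=D_\P\boxtimes\sU .
\]
This is a model for a larger Lie algebra. It is a differential ring through the homomorphism $\iota\colon\sB_M\to\sW$ given by $\iota(\xi)=\xi_\P\otimes1+1\otimes\xi$.

We recall two facts from \cite{BB}. First, $H^{>0}(\P,\sO(b)\otimes\sN)=0$ for all $b\ge0$ and all quasi-coherent $D_\P$-modules $\sN$. Second, $\P$ is $D$-affine. Hence $p_*$ is an exact equivalence from quasi-coherent $\sW$-modules to quasi-coherent modules over $p_*\sW=\Gamma(D_\P)\otimes\sU$.

\emph{Step 1.} We construct a $(\sW,\sD)$-bimodule $\sK$. Form the right $D_\P$-module $\sD\otimes_{\sO_\P}D_\P$, using the left $\sO_\P$-module structure of $\sD$. It has a commuting left action of $\sB_{\wt X}$, in which
\[
\xi(a\otimes\partial)=\xi a\otimes\partial+a\otimes\xi_\P\partial .
\]
Applying $-\otimes_{D_\P}\sO_\P$ recovers $\sD$ with its given left action.

This action factors through $\sU$. Indeed, let $u$ be in the kernel of $\sB_{\wt X}\to\sU$, and write $u(a\otimes1)=\sum a_\alpha\otimes\partial^\alpha$ in local coordinates on $\P$. Then $\sum\partial^\alpha(f)a_\alpha=ufa=0$ for every local function $f$ on $\P$, so all the $a_\alpha$ vanish.

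Let $\sK=(\sD\otimes_{\sO_\P}D_\P)\otimes\omega_\P^{-1}$ be the associated left $D_\P$-module. It is a locally cyclic left $\sW$-module supported on $Y$, and $\sD$ acts on it by right multiplication. It is $G$-equivariant and differential, and the derivative of the action of $G$ is
\begin{equation}\label{eqn:moment}
\xi*m=\iota(\xi)m-m\xi .
\end{equation}
Moreover $\omega_\P\otimes^L_{D_\P}\sK=\sD$. View $k=H^s(\P,\omega_\P)$ as a right $\Gamma(D_\P)$-module, where $s=\dim\P$. By $D$-affinity, we get an equivalence of $\sU$-bimodules
\begin{equation}\label{eqn:DR}
k\otimes^L_{\Gamma(D_\P)}p_*\sK\simeq R\pi_*\sD[s].
\end{equation}

Over $\eta$, the module $\sK$ has locally finite projective dimension. If $\sU_F$ has finite global dimension, this is because $\sW$ is filtered with associated graded $\sO_{T^*\P}\otimes\sU_F$. If $\pi$ is birational, then $Y_F$ is a point with affine coordinates $y_j=h_j\in F$, and $\sK$ is resolved by the Koszul complex of the elements $y_j-h_j$ acting on $\sW$.

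\emph{Step 2.} We resolve $\sK$. Consider the coherent $G$-equivariant $\sW$-modules with a commuting equivariant right action of $\sO_M$ that makes them differential. They form an abelian category, and \eqref{eqn:moment} extends the right action on each of them to $\sB_M$. Each is generated over $\sW$ by an equivariant coherent sheaf on an infinitesimal neighborhood $\Delta_l$ of the diagonal of $M$. So each is a quotient of a module
\begin{equation}\label{eqn:jets}
\sW\otimes_{\sO_M}\sO_{\Delta_l}\otimes_{\sO_M}\sE ,
\end{equation}
where $\sE$ is a $G$-module tensored with a negative power of an ample line bundle.

The module \eqref{eqn:jets} is locally free over $\sW$, because $M$ is smooth. Its direct image is locally projective over $p_*\sW$. To see this, work over a small affine open subset of $\wt X$. The sheaf of homomorphisms from \eqref{eqn:jets} to a $\sW$-module $\sN$ is then a finite extension of sheaves $\Sym^jT_\P\otimes\sO(b)\otimes\sN$ with $b\ge0$. These have no higher cohomology, by the Euler sequence.

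We can thus choose a resolution
\[
0\to\sP_n\to\sP_{n-1}\to\dots\to\sP_0\to\sK\to0
\]
in this category, with $\sP_j$ of the form \eqref{eqn:jets} for $j<n$. The last term $\sP_n$ is locally projective outside $Y$. We take $n$ so large that, over $\eta$, the module $\sP_n$ is locally projective and $p_*\sP_n$ is projective.

The map $\tau_{\ge0}\End_\sW(\sP)\to\End_\sW(\sK)$ is a quasi-isomorphism, since $\sP_j$ is locally free for $j<n$ and $\Hom_\sW(\sP_n,-)$ is left exact. Let $\sD^\natural$ be the pullback of $\tau_{\ge0}\End_\sW(\sP)^\op$ along $\sD\to\End_\sW(\sK)^\op$. This is a differential ring quasi-isomorphic to $\sD$, and it acts on $\sP$. In the same way, we obtain $\sU^\natural\simeq\sU$ acting on $p_*\sP$, with a map $\sU^\natural\to p_*\sD^\natural$. The complex $p_*\sP$ is a correspondence from $\sU^\natural$ to $p_*\sW$.

\emph{Step 3.} We show that $[p_*\sP]$ factors through $\pi^*$. Define a ring $R$ on $M$ from $\sP$ by the formula \eqref{eqn:R}. Then $p_*R$ is the ring attached in the same way to $p_*\sP$, and we have a commutative diagram
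\[
\xymatrix@C1.4pc{
\bK^c_i(\sU)\ar[d]_{\pi^*} & \bK^c_i(\sU^\natural)\ar[l]_-{\cong}\ar[r]\ar[d] & \bK^c_i(p_*R)\ar[d] & \bK^c_i(p_*\sW)\ar[l]_-{\cong}\ar[d]^{\cong}\\
\bK^c_i(\sD) & \bK^c_i(\sD^\natural)\ar[l]_-{\cong}\ar[r] & \bK^c_i(R) & \bK^c_i(\sW).\ar[l]_-{\cong}}
\]
The horizontal isomorphisms come from Lemma~\ref{lem:Kc}. For the one at the bottom right, note that $R/ReR$ is supported on $Y$ and vanishes over $\eta$. The vertical isomorphism comes from $D$-affinity, applied to $\sW$ and to the quotients $\sW/\sJ\sW$. The factorization follows.

\emph{Step 4.} We show that $[p_*\sP]$ is a split monomorphism. Compose it with the map induced by $\Gamma(D_\P)\otimes\sU\to k\otimes\sU=\sU$. By Proposition~\ref{prop:corr}~(3), the result is $[\sP']$, where $\sP'=k\otimes_{\Gamma(D_\P)}p_*\sP$. By \eqref{eqn:DR}, the only homology of $\sP'$ at $\eta$ is the bimodule $\sU_F$ in degree $s$. Let $\sU'\subset\sU_F$ be the sum of $\sU$ and the image of $H_s(\sP')$. The maps of correspondences
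\[
\sP'\leftarrow\tau_{\ge s}\sP'\to\sU'[s]\leftarrow\sU[s]
\]
are quasi-isomorphisms at $\eta$. By Proposition~\ref{prop:corr}, $[\sP']$ is $(-1)^s$ times the isomorphism $\bK^c_i(\sU^\natural)\cong\bK^c_i(\sU)$.
\end{proof}

\subsection{Finite covers}

Let $X'\to X$ be a finite surjective morphism of integral $G$-schemes, with function fields $F\subset F'$. A torsion-free model $\sA$ on $X$ gives a torsion-free model $\sA'$ on $X'$, with generic fiber $(F'\otimes_F\sA_0)^\sharp$.

\begin{prop}\label{prop:covers}
The map $\bK^c_i(\sA)\otimes\Q\to\bK^c_i(\sA')\otimes\Q$ is a monomorphism for $i<-\dim X$.
\end{prop}

\begin{proof}
We may assume that $F'/F$ is Galois with group $\Gamma$. Indeed, $G$ is connected, so it acts on the Galois closure and commutes with the Galois group. For a representation $\sigma$ of $\Gamma$ over $k$, let $L_\sigma=(F'\otimes\sigma)^\Gamma$. An invariant coherent lattice in $L_\sigma$ generates a correspondence inside the bimodule $(L_\sigma\otimes_F\sA_0)^\sharp$. By Proposition~\ref{prop:corr}, this defines an action of the representation ring of $\Gamma$ on $\bK^c_i(\sA)$. The action of an induced representation factors through the corresponding intermediate cover.

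It suffices to show that the regular representation acts rationally as $|\Gamma|$. By Brauer induction \cite[Proposition~1.5]{Deligne}, every virtual representation of degree zero is a combination of representations $\operatorname{Ind}(\chi-1)$, with $\chi$ a character of degree one of a subgroup. So it suffices to show that a character $\chi$ of degree one, of order $m$ say, acts rationally as the identity.

By Theorem~\ref{thm:descent} we may assume that $X$ is smooth. Then $L_\chi$ contains an invariant invertible sheaf $\sL$, and $\sL^m=\sO(D)$ for an invariant divisor $D$. The action of $\chi$ is induced by the invertible bimodule $\sL\otimes\sA$. Let $\sJ$ be a nonzero invariant ideal vanishing on the support of $D$, let $x\in X$, and put $I=(\sJ\sA)_x$. We claim that $\chi$ acts trivially on $\pi_q\bK(\sA_x,I)\otimes\Q$ for $q<0$.

In these degrees the relative group $\bK_q(I)$ depends only on the non-unital ring $I$. It is matrix-stable, and it equals $\bK_q(I^n)$ for all $n\geq 1$ \cite[Chapter~XII]{Bass}. Let $h\in F$ be the $m$th power of a generator of $\sL_x$. The functions $\xi(h)/h$, for $\xi\in\fg$, are regular at $x$ because $D$ is invariant. The formula
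\[
\tau_t(\xi)=\xi+t\,\xi(h)/h
\]
defines a polynomial one-parameter group of automorphisms of $\sA_F$, which fixes $\sA_0$ and preserves $\sA_x$ and $I$. The character $\chi$ acts through $\tau_{1/m}$, and $\tau_1$ is conjugation by $h$.

For large $n$, conjugation by $\operatorname{diag}(1,h)$ maps $M_2(I^n)$ into $M_2(I)$. It is the inclusion on one corner and $\tau_1$ on the other. So $\tau_c$ acts trivially on $\bK_q(I)$ for all $c\in\Z$. On the other hand, $c\mapsto\tau_c(z)$ is a polynomial function of $c\in\Q$ for every $z\in\bK_q(I)\otimes\Q$. This is because $\bK_q(I[t])/\bK_q(I)$ is a continuous module over the big Witt ring $W(\Q)=\prod_{j\ge1}\Q$, and the substitution $t\mapsto ct$ acts on it as $(c^j)_j$ \cite{Weibel-2}. The function is therefore constant, which proves the claim.

For $i<-\dim X$, only the homotopy sheaves with $q<0$ contribute to $\pi_i\bK(X;\sA,\sJ\sA)$. So $\chi$ acts unipotently on $\bK^c_i(\sA)\otimes\Q$. As it has finite order, it acts trivially.
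\end{proof}

\section{The case of Lie algebroids}\label{sec:regular}

Let $\sD$ be a model on $Z$, and let $\sL\subset\sD$ be the image of $\sO_Z\oplus(\sO_Z\otimes\fg)$. We call $\sD$ {\sl locally free} if $\sO_Z\to\sL$ is injective with locally free cokernel $\sT$, and $\Sym\sT\to\gr\sD$ is an isomorphism. These are the twisted enveloping algebras of locally free Lie algebroids generated by $\fg$. The condition is preserved by restriction to invariant closed subschemes, and by equivariant modifications of integral schemes.

\begin{prop}\label{prop:algebroid}
Let $\sD$ be a locally free model on $Z$. Then $\bK(Z;\sD)$ is $(-\nu(Z))$-connective. If $Z$ is integral, then $\bK^c_i(\sD)=0$ for $i<-\nu(Z)$.
\end{prop}

\begin{proof}
We use induction on $\nu=\nu(Z)$. By Proposition~\ref{prop:nil} and Lemma~\ref{lem:nu}, we may assume that $Z$ is integral. Let $Z'\to Z$ be an equivariant resolution and let $\sD'$ be the induced model. Since $\gr\sD'$ is regular, $\sD'[t_1,\dots,t_r]$ is locally Noetherian of finite global dimension. Its perfect complexes thus carry a bounded t-structure with Noetherian heart, and $\bK(Z';\sD')$ is connective \cite[Theorem~1.2]{AGH}.

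Let $\sJ\subset\sO_Z$ be a nonzero invariant ideal. By induction, $\bK(Z';\sD'/\sJ\sD')$ and $\bK(Z;\sD/\sJ\sD)$ are $(1-\nu)$-connective. Let $i<-\nu$. The first bound gives $\bK^c_i(\sD')=0$, and so $\bK^c_i(\sD)=0$ by Theorem~\ref{thm:descent}. The second bound shows that every term of $\bK^c_i(\sD)$ surjects onto $\pi_i\bK(Z;\sD)$, which is therefore zero.
\end{proof}

\begin{cor}\label{cor:algebroid}
Let $\sD$ be a torsion-free model on an integral $G$-scheme $Z$, and suppose that $\sD_0=k(Z)$. Then $\bK^c_i(\sD)=0$ for $i<-\nu(Z)$.
\end{cor}

\begin{proof}
By Theorem~\ref{thm:descent} we may replace $Z$ by a projective equivariant modification. After taking the graph of a rational map to a Grassmannian, $\sL$ is locally free. After one more blow-up, the zero scheme of the section $1\in\sL$ is a Cartier divisor $D$. If $f$ is a local equation of $D$, then $f^{-1}\in\sL\subset\sD$. So $\sD$ is the direct image of its restriction to $Z\setminus D$. There $\sL/\sO$ is locally free. The surjection $\Sym(\sL/\sO)\to\gr\sD$ is generically injective by \eqref{eqn:PBW}, and hence it is injective. Now apply Proposition~\ref{prop:algebroid} to $Z\setminus D$.
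\end{proof}

\section{Harish-Chandra algebras}\label{sec:HC}

In this section $\fs$ is a split semisimple Lie algebra over a field $C$ of characteristic zero, and $U=U(\fs)$. The letter $V$ denotes a finite-dimensional representation of the adjoint group of $\fs$.

A {\sl Harish-Chandra bimodule} is a finitely generated $U$-bimodule whose adjoint action integrates to the adjoint group, and which is killed on both sides by an ideal of finite codimension in the center of $U$. A {\sl Harish-Chandra algebra} is an algebra $A$ with a homomorphism $U\to A$ that makes it such a bimodule. Bimodules over Harish-Chandra algebras are always assumed to be Harish-Chandra over $U$. A {\sl corner} of $A$ is an algebra $e(\End V\otimes A)e$, where $U$ maps diagonally to $\End V\otimes A$ and $e$ is an invariant idempotent.

\subsection{Projective functors}

For a weight $\mu$, let $U^\mu$ be the quotient of $U$ by the central character of the Verma module $M(\mu)$ of highest weight $\mu-\rho$. Fix a $C$-rational weight $\mu$ which is dominant, meaning that $\langle\mu,\alpha^\vee\rangle\notin\Z_{<0}$ for all positive roots $\alpha$. Then $\lambda=\mu+2\rho$ is dominant and regular.

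Let $\sH$ be the category of Harish-Chandra bimodules that are right $U^\lambda$-modules and have the same generalized central character on the left. By a {\sl projective functor} we mean an endofunctor of the category of left modules with this generalized central character that is a direct summand of some $V\otimes-$. We need the following results; see \cite[\S\S3, 5]{BG} and \cite[Kapitel 4, 6, 7, 10]{Jantzen}.
\begin{enumerate}
\item[(H1)] Harish-Chandra bimodules have finite length and finite-dimensional isotypic components. Only finitely many simple ones have given left and right central characters.
\item[(H2)] A Harish-Chandra bimodule $M$ has the same Gelfand--Kirillov dimension $d(M)$ on both sides. It equals that of the quotient of $U$ by the left or by the right annihilator, and $d(V\otimes M)=d(M)$ for $V\neq0$.
\item[(H3)] Every projective functor $\theta$ has a biadjoint projective functor $\theta^*$. The rule $\theta\mapsto\theta(U^\lambda)$ is a bijection from the indecomposable projective functors to the indecomposable projective objects of $\sH$. The split Grothendieck ring of projective functors is the group ring of a finite group, the integral Weyl group of $\lambda$.
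\item[(H4)] The algebra $U^\mu$ is a corner of $U^\lambda$.
\end{enumerate}
For (H4), let $T$ be translation from $\lambda$ to $\mu$, so that $TM(\lambda)=M(\mu)$. The Bernstein--Gelfand functor $-\otimes_UM(\lambda)$ is fully faithful. It identifies the endomorphisms of the right $U^\lambda$-module $T(U^\lambda)$ with the ad-finite endomorphisms of $M(\mu)$, and these form $U^\mu$.

These results are usually stated over an algebraically closed field. They descend to $C$, since the simple highest weight modules involved are defined over $C$ and absolutely simple.

The next lemma is a formal part of the theory of two-sided cells. Let $\sH_{<c}\subset\sH$ be the subcategory defined by $d(M)<c$.

\begin{lem}\label{lem:unit}
For every $c$, there is a rational combination $a=\sum q_\theta\theta$ of projective functors that vanish on $\sH_{<c}$, such that $a[M]-[M]\in K_0(\sH_{<c})_\Q$ for all $M\in\sH$.
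\end{lem}

\begin{proof}
Let $\Lambda$ be the rational split Grothendieck ring of projective functors. By (H3) it is semisimple, and $\langle\theta,M\rangle=\dim\Hom(\theta(U^\lambda),M)$ is a perfect pairing between $\Lambda$ and $K_0(\sH)_\Q$. The indecomposable functors and the simple bimodules are dual bases, and $\langle\theta'\theta,M\rangle=\langle\theta,\theta'^*M\rangle$. Let $\fa$ be the orthogonal of $K_0(\sH_{<c})_\Q$. It is spanned by indecomposable functors, and it is a left ideal by (H2).

Let $\theta\in\fa$ be indecomposable. If $B$ is a quotient of $U^\lambda$ with $d(B)<c$, then $\theta(B)$ is a quotient of $\theta(U^\lambda)$ lying in $\sH_{<c}$, so it is zero. As a left module, every object of $\sH_{<c}$ is a finite extension of modules over such quotients $B$. So $\theta$ vanishes on $\sH_{<c}$. It follows that $\theta^*\in\fa$.

Hence $\fa$ is a two-sided ideal stable under $*$. It has a unit $a=a^*$. For $\theta\in\fa$ we have $\langle\theta,aM-M\rangle=\langle a\theta-\theta,M\rangle=0$.
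\end{proof}

We also need a standard consequence of simplicity; compare \cite{BEG}.

\begin{lem}\label{lem:simple}
Let $A$ be a simple Harish-Chandra algebra. Then every $A$-bimodule $M$ is projective as a right module.
\end{lem}

\begin{proof}
Assume that $M\ne0$. The torsion submodule of the right module $M$ is finitely generated on the left, so it has a nonzero right annihilator and hence is zero. Thus $M$ embeds in a free right module, and $E=\End(M_A)$ is prime. It is a Harish-Chandra algebra, being a sub-bimodule of some $M\otimes V^*$, and $d(E)=d(A)$. A nonzero proper quotient of $E$ would have smaller dimension and would contain $A$, which is impossible. So the nonzero ideal of endomorphisms that factor through a free module contains $1$.
\end{proof}

\subsection{Homology theories}

\begin{defn}\label{defn:theory}
A {\sl rational homology theory} assigns to every Harish-Chandra algebra $A$ objects $\Phi_i(A)$ of a $\Q$-linear abelian category, for all $i$ below a fixed integer, with the following structure.
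\begin{enumerate}
\item An $(A,B)$-bimodule that is projective over $B$ induces maps $\Phi_i(A)\to\Phi_i(B)$. These are additive in short exact sequences, and they respect units and tensor products.
\item Surjections with nilpotent kernel induce isomorphisms.
\item An invariant idempotent $e\in A$ gives exact sequences
\[
\Phi_i(eAe)\to\Phi_i(A)\to\Phi_i(A/AeA)\to\Phi_{i-1}(eAe).
\]
\end{enumerate}
We write $\Phi(A)=0$ if all the $\Phi_i(A)$ vanish.
\end{defn}

\begin{thm}\label{thm:cells}
Let $\Phi$ be a rational homology theory with $\Phi(U^\lambda)=0$. Then $\Phi(B)=0$ for every quotient $B$ of $U^\mu$.
\end{thm}

\begin{proof}
Let $\mathbf Q$ be the class of quotients of corners of $U^\lambda$. It contains $B$ by (H4). It is closed under corners, because invariant idempotents lift along surjections by (H1). For $A\in\mathbf Q$, let $A_{\le c}$ be the quotient of $A$ by the intersection of the primes $\fp$ with $d(A/\fp)\le c$.

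\emph{Step 1.} Suppose that $\Phi$ vanishes on the simple algebras of dimension $>c$ in $\mathbf Q$. We show that, for $A\in\mathbf Q$, we have $\Phi(A)=0$ if and only if $\Phi(A_{\le c})=0$.

We use induction on the length of $A$, and we may assume that $A$ is semiprime and $A\ne A_{\le c}$. Let $J$ be a minimal nonzero ideal inside the kernel of $A\to A_{\le c}$. Then $J=J^2$, and its annihilator is a prime $\fp$ with $d(A/\fp)>c$.

Consider the $(U,A)$-bimodules whose left generalized central characters occur in $A$. By (H1), this category has a projective generator $P$, which is a summand of some $V\otimes A$. The ideal $\fa=\Hom(P,PJ)$ of the finite-dimensional algebra $\End(P)$ satisfies $\fa P=PJ\ne0$. Hence $\fa^2P=PJ^2=\fa P$, and so $\fa^2=\fa\neq0$. It follows that $\End V\otimes J$ contains a nonzero invariant idempotent $e$. By the minimality of $J$, this idempotent generates $\End V\otimes J$ and its corner is simple. This corner is also a corner of $A/\fp$, so it has dimension $>c$. By Definition~\ref{defn:theory}~(1) and (3), $\Phi(A)=0$ if and only if $\Phi(A/J)=0$.

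Taking $c=-1$, we see that it suffices to prove $\Phi(A)=0$ for all simple $A\in\mathbf Q$. We do this by descending induction on $c=d(A)$. By Step~1 we may assume that $\Phi(U^\lambda_{\le c})=0$.

\emph{Step 2.} Write $A$ as a quotient of a corner of $U^\lambda$, and let $\fp$ be the largest ideal of $U^\lambda$ whose corner maps to zero in $A$. Then $\fp$ is prime. With $B'=U^\lambda/\fp$, we have $A=e(\End V\otimes B')e$ and $d(B')=c$. Set
\[
P=e(V\otimes B'),\qquad P^\vee=\Hom_{B'}(P,B'),
\]
so that $P\otimes_{B'}P^\vee=A$. Since $A$ is simple and $B'$ is prime, we have
\begin{equation}\label{eqn:small}
e\in\End V\otimes I\quad\text{for every nonzero ideal }I\subset B'.
\end{equation}

Let $a=\sum q_\theta\theta$ be as in Lemma~\ref{lem:unit}. The exact functor $-\otimes_{B'}P^\vee$ commutes with each $\theta$. By \eqref{eqn:small}, it kills the $(U,B')$-bimodules of dimension $<c$. Applying it to $a[B']-[B']$ gives
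\begin{equation}\label{eqn:K0}
[P^\vee]=\sum q_\theta[\theta P^\vee]
\end{equation}
in the rational Grothendieck group of $(U,A)$-bimodules.

Each $\theta P^\vee$ is projective over $A$. Indeed, let $I\subset B'$ be the trace ideal of $P$. Then $d(B'/I)<c$, so $\theta(B'/I)=0$ and $\theta(B')=\theta(B')I$. The projective right module $\theta(B')$ is therefore a summand of a sum of copies of $P$. So $\theta P^\vee=\theta(B')\otimes_{B'}P^\vee$ is a summand of a free $A$-module.

\emph{Step 3.} Let $J$ be the kernel of $U\to U^\lambda_{\le c}$. By (H2), the left action of $U$ on all the $\theta P^\vee$ factors through $\wt U=U/J^n$ for some $n$. We have $\Phi(\wt U)=0$.

The ring $\wt U$ has finitely many primes, and $\fp$ is a minimal one. So the intersection $I$ of the others has nonzero image in $B'$. By \eqref{eqn:small}, we can lift $e$ to an invariant idempotent $\tilde e\in\End V\otimes I$. Let $\wt A$ be the corner of $\wt U$ defined by $\tilde e$, and let $\wt P=\tilde e(V\otimes\wt U)$. The ring $\wt A$ has only one prime, so the surjection $\wt A\to A$ has nilpotent kernel.

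Applying the exact functor $\wt P\otimes_{\wt U}-$ to \eqref{eqn:K0} gives
\[
[A]=\sum q_\theta[\wt P\otimes_{\wt U}\theta P^\vee]
\]
in the rational Grothendieck group of $(\wt A,A)$-bimodules. Every such bimodule is a finite extension of $A$-bimodules, so it is projective over $A$ by Lemma~\ref{lem:simple}. The relation therefore holds between the induced maps $\Phi_i(\wt A)\to\Phi_i(A)$. The map on the left is an isomorphism, while each map on the right factors through $\Phi_i(\wt U)=0$. Hence $\Phi(A)=0$.
\end{proof}

\section{The vanishing theorems}\label{sec:vanishing}

As in \cite{KS} and \cite{HK}, the vanishing theorems will follow by induction on the dimension from a statement that kills negative classes.

\subsection{Killing relative classes}

A nonzero torsion-free model $\sA$ on an integral $G$-scheme $X$ is {\sl saturated} if every $G$-stable, finite-dimensional, commutative $F$-subspace of $\sA_0$ lies in $F$.

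\begin{prop}[\bf The Killing Lemma]\label{prop:killing}
Let $\sA$ be a saturated model on $X$. There is an integer $w\ge0$ such that $\dim X+2w\le\delta(\sA)$ and
\[
\bK^c_i(\sA)\otimes\Q=0\quad\text{for }i<-\dim X-w.
\]
If $\fg$ is solvable, then $\bK^c_i(\sA)=0$ for $i<-\dim X$.
\end{prop}

\begin{proof}
Let $\fm\subset\sA_0$ be the sum of $F$ and the image of $\fii$. It is a finite-dimensional Lie algebra over $F$ that generates $\sA_0$.

Suppose first that $\fg$ is solvable. Then $\fg$ has a complete $G$-stable flag, and hence so does $\fm/F$. If $\fm\ne F$, we get a $G$-stable commutative subspace $F\oplus Fy$, which is impossible. So $\sA_0=F$, and Corollary~\ref{cor:algebroid} applies. We now treat the general case.

\emph{Step 1.} We describe $\sA_0$, following \cite[4.6.2 and \S10.1]{Dixmier}. Let $\fn$ be the nilradical of $\fm$. By saturation its center is $F$. The intersection of $[\fn,\fn]$ with the second center of $\fn$ is abelian and $G$-stable, so it also lies in $F$. The image of $[\fn,\fn]$ in the nilpotent Lie algebra $\fn/F$ thus meets the center trivially, and so it is zero. Hence $\fn$ is a Heisenberg algebra, possibly equal to $F$.

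Write $U_1(\fm)$ for the enveloping algebra of $\fm$ over $F$, with $1\in\fm$ identified with the unit. Then $U_1(\fn)$ is a Weyl algebra, and each $\xi\in\fm$ acts on it as the commutator with an element $\omega(\xi)$ of degree $\le2$. The elements $\xi-\omega(\xi)$ and $F$ span a $G$-stable central extension $\fm'$ of the reductive Lie algebra $\fm/\fn$, and $U_1(\fm)=U_1(\fn)\otimes U_1(\fm')$. There is a canonical decomposition $\fm'=\fk\times\fz$, with $\fk$ semisimple and $[\fz,\fz]\subset F$.

By saturation, the center of $\fz$ and the center of $U_F(\fk)$ map into $F\subset\sA_0$. So the image $\fe$ of $\fn+\fz$ in $\sA_0$ is a Heisenberg algebra, of dimension $2w+1$ say. It generates a Weyl algebra $\mathbb W$, which is central simple. Therefore
\[
\sA_0=\mathbb W\otimes_FB_F,
\]
where $B_F$ is a $G$-equivariant quotient of $U_F(\fk)$ with a central character. As $\mathbb W\subset\sA_F$, we have $\dim X+2w\le\delta(\sA)$. We also have an equivariant map $\fii\to\mathbb W\otimes U_F(\fk)$ whose image generates this algebra.

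\emph{Step 2.} We pass to a finite cover. By Rosenlicht's theorem, $F$ is the function field of a homogeneous space under $G$ over the field $F^G$. Choose a point of this space over a finite extension $C$ of $F^G$, and let $H\subset G_C$ be the identity component of its stabilizer. By Proposition~\ref{prop:covers}, we may replace $X$ by its normalization in the function field of $G_C/H$. The description in Step~1 persists, and we remain free to enlarge $C$.

Equivariant objects over $F$ are now the same as $H$-equivariant objects over $C$. We write $M\mapsto M_F$ for the equivalence. Let $\fs$, $B$ and $\fe_0$ correspond to $\fk$, $B_F$ and $\fe$. We may assume that $\fs$ is split and that $B$ is a quotient of $U^\mu$ for a dominant weight $\mu$. Put $\lambda=\mu+2\rho$.

The group $H$ maps onto the adjoint group of $\fs$. Let $H_1\subset H$ be the preimage of a Borel subgroup. It is parabolic, hence connected. It acts on $\fe_0$ through a solvable quotient. Indeed, a semisimple subalgebra of $\Lie H_1$ lifts to the fiber of $\fii$ and maps to zero in $\fs$. So it maps into the radical of the fiber of $\fm$, and hence to zero. By the Borel fixed point theorem, we may assume that $H_1$ preserves a Lagrangian subspace of $\fe_0/C$.

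\emph{Step 3.} We construct a homology theory. For a Harish-Chandra algebra or bimodule $M$ over $U(\fs)$, set
\[
M^\flat=(\mathbb W\otimes_FM_F)^\sharp ,
\]
so that $B^\flat=\sA_F$. This functor is exact and preserves tensor products. Choose a finite-dimensional subrepresentation that generates $M$, and an invariant coherent lattice in the corresponding subspace of $M_F$. This lattice generates a $\sB_X$-sub-bimodule of $M^\flat$, which is finitely generated on each side and spans $M^\flat$ over $F$.

Call any $G$-stable sub-bimodule with these properties a {\sl lattice}. For any two lattices $\sM$ and $\sM'$, there is a nonzero invariant ideal $\sJ$ with $\sJ\sM\subset\sM'$. If $A$ is a Harish-Chandra algebra and $\sM\subset A^\flat$ is a lattice, it follows that $\sB_X\cdot1+\sJ\sM$ is a subring for small $\sJ$. Call a lattice that is a subring an {\sl order}. In the same way, there is an order containing a given invariant idempotent of $A$.

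For $i<-\dim X-w$, let $\Phi_i(A)$ be $\bK^c_i\otimes\Q$ of an order in $A^\flat$. Every bimodule contains a lattice stable under given orders on both sides. So Proposition~\ref{prop:corr}, with left and right exchanged, shows that $\Phi_i(A)$ is independent of the order and satisfies Definition~\ref{defn:theory}~(1). It also shows that dividing a quotient of an order by its torsion does not change $\bK^c_i$. Properties (2) and (3) then follow from Lemma~\ref{lem:Kc}.

We have $\Phi_i(B)=\bK^c_i(\sA)\otimes\Q$. By Theorem~\ref{thm:cells}, it remains to show that $\Phi(U^\lambda)=0$.

\emph{Step 4.} Let $\sU$ be the torsion-free model on $X$ with generic fiber $(U^\lambda)^\flat$. It is an order. As $\lambda$ is regular, $U^\lambda$ has finite global dimension \cite{HS}. The same holds for $\sU_F$, which degenerates by successive filtrations to a polynomial ring over a form of $U^\lambda$.

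Let $Y_F$ be the variety of Borel subalgebras of $\fk$, and let $b$ be its dimension. Taking preimages in $\fii$ embeds $Y_F$ in a Grassmannian of $F\otimes\fg$. Its closure is an integral $G$-scheme $Y$, projective over $X$. Let $D_\lambda$ be the sheaf of twisted differential operators on the flag variety of $\fs$ with $R\Gamma(D_\lambda)=U^\lambda$ \cite{BB}. The sheaf $(\mathbb W\otimes_F(D_\lambda)_F)^\sharp$ on $Y_F$ is generated by $\sO_{Y_F}$ and $\fg$, so it extends to a torsion-free model $\sD$ on $Y$. By \eqref{eqn:PBW}, $R\Gamma(Y_F,\sD)=\sU_F$.

We claim that $\nu(Y)\le\dim X$. The stabilizer of a general closed point $x\in X$ acts transitively on the flag variety $Y_x$. So it contains a semisimple subgroup whose maximal unipotent subgroup has an open orbit in $Y_x$. This unipotent subgroup is conjugate in $G$ to a subgroup of $N$. Hence $N$ has an orbit of dimension at least $b$ in $Y$, which proves the claim. By Theorem~\ref{thm:descent}, it suffices to show that $\bK^c_i(\sD)=0$ for $i<-\dim X-w$.

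The scheme $Y$ is generically $G_C/H_1$. So the Lagrangian of Step~2 gives a $G$-stable commutative subspace of $k(Y)\otimes_F\fe$. Adjoin to $\sO_Y$ an invariant coherent subsheaf of $\sD$ that spans this subspace. By Lemma~\ref{lem:models}~(3), $\sD$ becomes a torsion-free model on an integral $G$-scheme $Y_1$, which is generically an affine space of dimension $w$ over $Y$. Thus $\nu(Y_1)\le\dim X+w$.

The field $k(Y_1)$ is its own centralizer in the generic fiber of this model. So Corollary~\ref{cor:algebroid} gives the required vanishing for the pro-system indexed by the nonzero invariant ideals $\sJ_1\subset\sO_{Y_1}$. Finally, $\mathbb W$ and $D_\lambda$ are simple, so $\sD|_{Y_F}$ has no nontrivial quasi-coherent ideals by \S\ref{sec:generic}. Each $\sJ_1\sD$ therefore contains a nonzero invariant ideal of $\sO_X$, and the pro-systems over $Y_1$ and over $X$ agree.
\end{proof}

\subsection{Vanishing of negative $K$-theory}

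Let $N^{(r)}K$ be the cofiber of the split inclusion $K\to\bK$. Its homotopy groups are $\Q$-vector spaces on $\Q$-algebras \cite{Weibel-2}.

\begin{thm}\label{thm:Vanishing}
Let $\sA$ be a model on a $G$-scheme $X$, and let $d$ be an integer with $\delta(\sA)\le d$.
\begin{enumerate}
\item $N^{(r)}K_i(X;\sA)=0$ for $i\le-d$ and all $r$.
\item $K_i(X;\sA)\otimes\Q=0$ for $i<-d$.
\item If $\fg$ is solvable, then $K_i(X;\sA)=0$ for $i<-d$.
\end{enumerate}
\end{thm}

\begin{proof}
Let $E$ be $\Sigma^{-1}N^{(r)}K$, $K\otimes\Q$ or $K$, in the three cases. We must show that $E(X;\sA)$ is $(-d)$-connective. We use induction on $d$; if $d<0$, then $\sA=0$. Suppose that there is a counterexample. By Noetherian induction, we may assume that no proper quotient of $\sA$ is a counterexample. We may also assume that $\sO_X\to\sA$ is injective, so that $\dim X\le d$.

\emph{Step 1.} We show that $X$ is integral and $\sA$ is torsion-free. By Proposition~\ref{prop:nil}~(1), $\sA$ has no nonzero nilpotent invariant ideal. In particular, $X$ is reduced. Let $\eta$ be a generic point of $X$, and let $\sT\subset\sA$ be the ideal of sections that vanish at $\eta$. The left annihilator $\sJ\subset\sO_X$ of $\sT$ is invariant. It does not vanish at $\eta$, since $\sT$ is finitely generated on the right. The ideal $\sT\cap\sJ\sA$ has square zero, so it is zero.

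If $\sT\ne0$, then $\sA/\sT$ and $\sA/\sJ\sA$ are proper quotients, and $\delta(\sA/(\sT+\sJ\sA))\le d-1$ by Lemma~\ref{lem:models}~(2). By Proposition~\ref{prop:nil}~(2), $\sA$ is then not a counterexample. So $\sT=0$.

\emph{Step 2.} We arrange that $\sA$ is saturated. Step~1 applies after any enlargement of the base as in Lemma~\ref{lem:models}~(3), so all the bases obtained in this way are integral of dimension $\le d$. Choose one of maximal dimension.

Let $\fa\subset\sA_0$ be a $G$-stable, finite-dimensional, commutative $F$-subspace. Adjoining to $\sO_X$ an invariant coherent subsheaf of $\sA$ that spans $\fa$, we see that $F[\fa]$ is a finite field extension of $F$. The Lie algebra $\fii$ acts on it by $F$-linear derivations, hence trivially. So $F[\fa]$ is central in $\sA_0$, and this enlargement does not change $\sA_0$. The degree of a central finite extension of $F$ in $\sA_0$ is bounded, since the Noetherian ring $\sA_0\otimes_F\overline F$ has only finitely many central idempotents. After finitely many enlargements, $\sA$ is saturated.

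\emph{Step 3.} Let $i<-d$ and let $\sJ$ be a nonzero invariant ideal. By Lemma~\ref{lem:models}~(2) and induction, the map
\[
\pi_iE(X;\sA,\sJ\sA)\to\pi_iE(X;\sA)
\]
is surjective. It therefore suffices to show that the groups on the left form a zero pro-system. Let $w$ be as in Proposition~\ref{prop:killing}, so that $\dim X+2w\le d$. That proposition gives the result in cases (2) and (3). It also gives it in case (1), unless $\dim X+w=d$.

In this remaining case, $w=0$ and $\dim X=d$. Then $\sA_F$ is finite-dimensional over $F$, since otherwise $\GK\sA_F\ge d+1$. By \eqref{eqn:PBW} the field $F$ is central, and by Step~1 the algebra $\sA_F$ is semisimple. So the radical of $\fg$ has central image in $\sA_F$. A Levi subalgebra of $\fg$ generates a finite-dimensional semisimple $k$-algebra, because its finite-dimensional representations are defined over $k$. Thus $\sA$ is a finite product of matrix algebras over commutative $\sO_X$-algebras of finite type. Their spectra have dimension $\le d$, so they are $K_i$-regular for $i\le-d$ by \cite[Theorem~6.2]{CHSW}. In all cases, $\sA$ is not a counterexample.
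\end{proof}

\begin{cor}\label{cor:Main}
Let $k$ be any field of characteristic zero, and let $A$ be a quotient of $U(\fg)$ with $\GK A=d$. Then $A$ is $K_i$-regular for $i\le-d$, and $K_i(A)$ is torsion for $i<-d$. If $\fg$ is solvable and $k$ is algebraically closed, then $K_i(A)=0$ for $i<-d$.
\end{cor}

\begin{proof}
If $k$ is algebraically closed, let $G$ be the algebraic hull of $\ad\fg$. The kernel of $U(\fg)\to A$ is $\fg$-stable, hence $G$-stable. So $A$ is a model on $\Spec k$, and Theorem~\ref{thm:Vanishing} applies. In general, $A\otimes_k\overline k$ has Gelfand--Kirillov dimension $d$. Transfers along finite extensions show that $K_i(A)\otimes\Q$ and the $\Q$-vector space $N^{(r)}K_i(A)$ inject into the corresponding groups of $A\otimes_k\overline k$.
\end{proof}

\end{document}
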